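\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\h}{\hbar}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Operator algebras of Zoll-type domains]{A short construction of the operator algebras associated with Zoll-type domains in cotangent bundles}
\author{Claude}
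\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez-Due\~nas and Uribe attached an algebra of semiclassical operators with singular symbols to every compact domain in a cotangent bundle whose boundary is fibered by Bohr--Sommerfeld characteristics. We give a short proof of their theorem, including the symbolic calculus and the trace formula. The operators are written globally as sums of products $Bf(\widehat P/\h)$, where $B$ is pseudodifferential, $f$ is a classical symbol of one variable and $\widehat P$ quantizes a defining function. Composition then follows from Egorov's theorem and one Fourier series, without the theory of paired Lagrangian distributions. We also obtain projectors quantizing the domain, with no contact-type assumption on its boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold of dimension $n$, and let $Z=\partial X_c$ be the smooth boundary of a compact domain $X_c\subset T^*M$. We say that $X_c$ is of \emph{Zoll type} if the leaves of the null foliation of $Z$ are the fibers of a submersion $\pi:Z\to S$, and if the tautological one-form $\alpha$ satisfies the Bohr--Sommerfeld condition
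\begin{equation}\label{BS}
\int_\gamma\alpha\in2\pi\bbZ\qquad\text{for every leaf }\gamma .
\end{equation}
The basic example is the unit codisk bundle of a metric whose geodesics all have minimal period $2\pi$. Two canonical relations come with such a domain: the diagonal $\Delta$ of $T^*M\times T^*M$, and the flow-out
\[
\F=\{(\x,\y)\in Z\times Z\;;\;\pi(\x)=\pi(\y)\}.
\]
They meet along $\Sigma=\Delta\cap\F$. Hern\'andez-Due\~nas and Uribe \cite{HU} quantized this pair by spaces of operators $J^{\ell,m}$ that have a composition law, two principal symbols and a trace formula. How much microlocal machinery does their theorem require?

In \cite{HU} the spaces are patched together from oscillatory integrals with singular amplitudes. Composition is established, following Antoniano and Uhlmann \cite{AU}, by a three-region decomposition and repeated stationary phase. The global symbols are imported from the theory of paired Lagrangian distributions \cite{MU,GU} on $M\times S^1$, through the $\h$-transform of \cite{PU}. The trace takes a further stationary phase analysis.

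We show that the ordinary semiclassical calculus suffices. Let $\widehat P$ quantize a defining function of $X_c$ and put $D=\widehat P/\h$. Our operators are sums of products $Bf(D)$, where $B$ is pseudodifferential and $f$ is a classical symbol on $\bbR$ with compactly supported Fourier transform. If $C$ is pseudodifferential, then so is $e^{-itD}Ce^{itD}$, and expanding it in a Fourier series in $t$ gives the exact identity
\begin{equation}\label{key}
f(D)\,C=\sum_\lambda C_\lambda\,f(D+\lambda).
\end{equation}
This identity yields the composition law, the adjoint, and the product rule for both symbols. The singular factor $f$ is only ever translated, so stationary phase is never applied to a singular amplitude. The error in the trace formula becomes an integral in one variable.

The ingredients have a long history. Writing $f(D)$ in terms of the unitary group is the classical method of spectral asymptotics \cite{DG}. Our definition is modeled on the pseudodifferential calculus of Connes \cite{Co} and Baaj \cite{Ba} for crossed products, applied to the action of $\bbR$ given by Egorov's theorem. Crossed products by quantized canonical transformations are studied in \cite{SSS}. Fourier expansion of an operator along a periodic flow is a familiar tool on Zoll manifolds and in symplectic cutting \cite{GO,GL}. It also appears in \cite[\S5]{HU}, where the model projector is written as a singular integral of the unitary group. Symbols that act as operators on the leaves go back to \cite{GS79}. Related semiclassical classes, built from local models, are found in \cite{SZ,GW}. Our contribution is to base the whole theorem on \eqref{key}.

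\subsection{Main results}
Throughout, $\h=1/N$ with $N=1,2,\dots$, and $\omega$ is the symplectic form. A prime on a relation changes the sign of the second covector. The following is Theorem 1.1 of \cite{HU}.

\begin{theorem}\label{Main}
Let $X_c$ be of Zoll type. The vector spaces $J^{\ell,m}$, $\ell,m\in\bbR$, of Definition \ref{def:J} have the following properties.
\begin{enumerate}
\item The kernel of $A\in J^{\ell,m}$ has no frequency set outside $\Delta'\cup\F'$.
\item Away from $\Sigma'$ this kernel is microlocally a Lagrangian state, of order $\ell+m$ along $\Delta'$ and of order $\ell$ along $\F'$. Its principal symbols $\sigma_0(A)$ on $\Delta\setminus\Sigma$ and $\sigma_1(A)$ on $\F\setminus\Sigma$ obey the calculus of Theorem \ref{Calculus} and Proposition \ref{Exact}.
\item $J^{\ell,m}\circ J^{\tilde\ell,\tilde m}\subset J^{\ell+\tilde\ell+1/2,\,m+\tilde m-1/2}$. Thus $J^{-1/2,1/2}$ is an algebra.
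\item If $A\in J^{-1/2,1/2}$ has microsupport in $X_c$, then $A$ is smoothing and
\[
\tr A=(2\pi\h)^{-n}\int_{X_c}\sigma_0(A)\,\frac{\omega^n}{n!}+O\bigl(\h^{1-n}\log(1/\h)\bigr).
\]
\end{enumerate}
\end{theorem}

Proposition \ref{Same} identifies these spaces with the ones defined in \cite{HU} by oscillatory integrals. The method also gives the next two statements, which are proved in \cite{HU} under the additional hypothesis that $Z$ is of contact type.

\begin{theorem}\label{Main2}
For every $X_c$ of Zoll type there is an orthogonal projector $\Pi\in J^{-1/2,1/2}$, with microsupport in $X_c$, such that $\sigma_0(\Pi)$ is the characteristic function of $X_c$ and $\sigma_1(\Pi)$ is the Szeg\H{o} projector on each leaf.
\end{theorem}

\begin{corollary}\label{Szego}
If $\widehat Q$ is a semiclassical pseudodifferential operator of order zero with symbol $Q$, then $\Pi\widehat Q\Pi\in J^{-1/2,1/2}$, and for $k=0,1,2,\dots$
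\[
\tr\bigl(\Pi(\Pi\widehat Q\Pi)^k\bigr)=\Bigl(\frac N{2\pi}\Bigr)^{n}\int_{X_c}Q^k\,\frac{\omega^n}{n!}+O(N^{n-1}\log N).
\]
\end{corollary}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Beyond the basic pseudodifferential and Fourier integral calculus, we quote four textbook facts, stated in \S\ref{sec:Background}. None involves singular symbols or intersecting Lagrangians. No result of \cite{HU} is used.
\item The proofs of parts (3) and (4) use neither \eqref{BS} nor the closedness of the leaves.
\item We fix $\widehat P$, and in Proposition \ref{Same} we take the local Fourier integral operators in the definition of \cite{HU} to be conjugations adapted to $\widehat P$. Independence of such choices is remarked in \cite{HU}, with a reference to \cite{GU}. It is not part of the theorem, and we neither use nor reprove it. Nor do we revisit the results of \cite{HU} on propagators.
\end{enumerate}

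Section \ref{sec:Model} treats symbols of one variable and explains our definition in the model case. Section \ref{sec:Manifold} constructs the spaces and proves parts (1)--(3) of Theorem \ref{Main}. Part (4) is proved in Section \ref{sec:Trace}, and projectors are constructed in Section \ref{sec:Projector}.

\section{The model case}\label{sec:Model}

\subsection{Definitions}
We write $|\cdot|_j$, $j\ge0$, for an increasing sequence of seminorms defining the topology of whichever Fr\'echet space is under discussion.

Let $S^\mu$ be the Fr\'echet space of classical symbols $f\sim\sum_{j\ge0}f_{(j)}$ on $\bbR$, with $f_{(j)}$ positively homogeneous of degree $\mu-j$. Its topology is given by the numbers $|f_{(j)}(\pm1)|$ and the best constants in the symbol estimates for the remainders. We put $f^\pr=f_{(0)}$ and
\[
\check f(t)=\frac1{2\pi}\int e^{it\sigma}f(\sigma)\,d\sigma,\qquad\text{so that}\qquad f(\sigma)=\int\check f(t)\,e^{-it\sigma}\,dt .
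\]
Outside any neighborhood of $t=0$, the distribution $\check f$ agrees with a Schwartz function. Let $S^\mu_T\subset S^\mu$ be the closed subspace defined by $\supp\check f\subset[-T,T]$. Since supports add under convolution, $S^\mu_T\cdot S^{\tilde\mu}_{\tilde T}\subset S^{\mu+\tilde\mu}_{T+\tilde T}$.

\begin{lemma}\label{Symbols}
Let $\mu\in\bbR$ and $\epsilon>0$.
\begin{itemize}
\item[(a)] Translation preserves $S^\mu_T$ and does not change $f^\pr$. For each $j$ there is $j'$ such that $|f(\cdot+\lambda)|_j\lesssim\langle\lambda\rangle^{j'}|f|_{j'}$ for $f\in S^\mu$ and $\lambda\in\bbR$.
\item[(b)] Every $f\in S^\mu$ splits, linearly and continuously, as $f=f^\epsilon+g$, where $f^\epsilon\in S^\mu_\epsilon$, $g$ is a Schwartz function and $\supp\check g\subset\supp\check f$.
\item[(c)] There is a positive $w_\mu\in S^\mu_\epsilon$ comparable to $\langle\sigma\rangle^\mu$.
\end{itemize}
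\end{lemma}

\begin{proof}
(a) Translation multiplies $\check f$ by $e^{-i\lambda t}$. Expand $f(\sigma+\lambda)$ to order $K$ in $\lambda$. The term $\lambda^kf^{(k)}(\sigma)/k!$ is classical of order $\mu-k$. By Peetre's inequality, the integral remainder satisfies the symbol estimates of order $\mu-K$ with constants polynomial in $\lambda$.

(b) Take $\check g=(1-\chi)\check f$, where $\chi\in C_0^\infty(-\epsilon,\epsilon)$ equals one near $0$.

(c) Convolve $\langle\sigma\rangle^\mu$ with a nonzero Schwartz function $\rho\ge0$ such that $\supp\check\rho\subset[-\epsilon,\epsilon]$, and use (a) and Peetre's inequality.
\end{proof}

\subsection{Separation of variables}
The model domain is $\{p_1\ge0\}\subset T^*\bbR^n$. Put $\mu=m-1/2$. The model class of \cite[\S2]{HU} consists of the sums $\h^{-\ell-1/2}v+F_1+F_2$. Here $F_1$ is pseudodifferential of order $\ell+m$ and microsupported away from $p_1=0$, $F_2$ is a Fourier integral operator of order $\ell$ on the flow-out of $p_1=0$, and
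\begin{equation}\label{OscInt}
v(x,y)=(2\pi\h)^{-n}\int e^{\frac i\h[(x-y)p-sp_1]+is\sigma}\,a(s,x,y,p,\sigma,\h)\,ds\,dp\,d\sigma .
\end{equation}
The amplitude is compactly supported in $(s,x,y,p)$ and has an expansion $a\sim\sum_{j\ge0}\h^ja_j$ in the symbols of order $\mu$ in $\sigma$, with each $a_j$ classical.

Let $\Op$ be left quantization and $D_1=-i\partial_{x_1}$. Suppose that $2\pi a=\chi(s)\,b(x,p,\h)\,c(y)\,g(\sigma)$, and define $f$ by $\check f=\chi\check g$. Integrating in $\sigma$ and $s$ gives
\begin{equation}\label{Product}
v=\Op\bigl(b\,f(p_1/\h)\bigr)\,c=\Op(b)\,f(D_1)\,c .
\end{equation}
The general amplitude is a superposition of these. This motivates our definition, although it is needed only for Proposition \ref{Same}.

\begin{lemma}\label{Separation}
If $a$ is supported in $|s|<\epsilon$, then up to a kernel that is $O(\h^\infty)$ in $C_0^\infty$,
\[
v=\sum_{\nu\in\bbZ^{3n+2}}\Op(b_\nu)\,f_\nu(D_1)\,c_\nu .
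\]
Here $f_\nu$ decreases rapidly in $S^\mu_\epsilon$. The smooth functions $b_\nu(x,p,\h)$ and $c_\nu(y)$ have fixed compact supports, and each of their derivatives grows at most polynomially in $\nu$.
\end{lemma}

\begin{proof}
By Borel's lemma we may assume that $a$ is a smooth, compactly supported, $S^\mu$-valued function of $(s,x,y,p,\h)$. Expand it in a Fourier series on a large cube, and multiply by a product of cutoffs equal to one on its support. Now apply \eqref{Product} to each term. Up to a constant, $f_\nu$ is the convolution of the $\nu$-th Fourier coefficient with an $O(|\nu|)$ translate of a fixed Schwartz function. It decreases rapidly by Lemma \ref{Symbols}(a).
\end{proof}

\section{The manifold case}\label{sec:Manifold}

\subsection{Background}\label{sec:Background}
Since $Z$ is compact, $\pi$ is a circle bundle. Hence the period $T$ of the Hamilton flow of a defining function is smooth on $Z$. As in \cite{HU}, multiply the defining function by a positive extension of $T/2\pi$. After a modification away from $Z$ we obtain $P\in C^\infty(T^*M)$ with
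\[
X_c=\{P\ge0\},\qquad Z=\{P=0\},\qquad dP\ne0\text{ on }Z,\qquad P=-1\text{ outside a compact set},
\]
whose Hamilton flow $\Phi_t=\exp(t\,\Xi_P)$ has minimal period $2\pi$ on $Z$. The map $(t,\y)\mapsto(\Phi_t\y,\y)$ identifies $(\bbR/2\pi\bbZ)\times Z$ with $\F$.

Operators act on half-densities. A family is \emph{negligible} if its kernel is $O(\h^\infty)$ in $C^\infty$, and $\equiv$ denotes equality modulo such families. Let $\Psi^k$ be the Fr\'echet space of semiclassical pseudodifferential operators whose local symbols have expansions $\sum_{j\ge0}\h^jb_j$ in the Kohn--Nirenberg class $S^k_{1,0}$. Put $\Psi=\bigcup_k\Psi^k$. Orders in Theorem \ref{Main} count powers of $1/\h$, so all elements of $\Psi$ have order zero. The ideal $\Psi_c$ consists of the operators with compactly supported symbol, plus the negligible ones. We write $\WF(B)\subset T^*M$ for the microsupport, and $b,c,\dots$ for the principal symbols of $B,C,\dots$. For $B\in\Psi_c$ one has $\tr B=(2\pi\h)^{-n}(\int b\,\omega^n/n!+O(\h))$.

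The space $I^\ell$ of Lagrangian states of order $\ell$ on $\F'$ consists, modulo negligible kernels, of the finite sums of integrals
\begin{equation}\label{State}
\h^{-\ell}(2\pi\h)^{-(n+d)/2}\int_{\bbR^d}e^{i\phi(x,y,\theta)/\h}\,a(x,y,\theta,\h)\,d\theta,\qquad a\sim\sum_{j\ge0}\h^ja_j\ \text{ in }C_0^\infty .
\end{equation}
Here $\phi$ is a nondegenerate phase for $\F'$ whose critical value at $(\Phi_t\y,\y)$ equals $\int_0^t\alpha(\Xi_P)(\Phi_s\y)\,ds$ modulo $2\pi$. This prescription is consistent by \eqref{BS}, and multiples of $2\pi$ are invisible because $\h=1/N$. The principal symbol identifies $I^\ell/I^{\ell-1}$ with the smooth sections of $\mathbb L\to\F$, the product of the half-density and Maslov bundles.

Fix a self-adjoint $\widehat P$ with principal symbol $P$ and $\widehat P+1\in\Psi_c$. Its subprincipal symbol $P_{\rm sub}$ will be specified in Lemma \ref{Flowout}. Put
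\[
D=\widehat P/\h,\qquad U(t)=e^{-itD}.
\]
For smooth $F$ we have
\begin{equation}\label{Tempered}
F(\widehat P)=F(-1)+(\widehat P+1)\widetilde F(\widehat P),\qquad \widetilde F(r)=\frac{F(r)-F(-1)}{r+1}.
\end{equation}
It follows that $f(D)$, for $f\in S^\mu$, and $U(t)$ are bounded on every Sobolev space, with norms polynomial in $1/\h$. In particular they preserve negligibility.

We use the following standard facts; see \cite[Chapters 11, 12, 14]{Zw}, \cite[Chapter 8]{DS} and, for (F3), \cite{GS13,Me}.

\begin{itemize}
\item[(F1)] \emph{Egorov's theorem.} For $C\in\Psi^k$ put $C^t=U(t)CU(-t)$. The map $C\mapsto(C^t)$ is continuous from $\Psi^k$ to $C^\infty(\bbR;\Psi^k)$. The operator $C^t$ has principal symbol $c\circ\Phi_{-t}$ and microsupport $\Phi_t\WF(C)$, and it lies in $\Psi_c$ if $C$ does.

\item[(F2)] \emph{Functional calculus.} If $F_\h\sim\sum_{j\ge0}\h^jF_j$ in $C^\infty(\bbR)$, then $F_\h(\widehat P)\in\Psi^0$, with principal symbol $F_0(P)$. If $F\in C^\infty(\bbR)$ vanishes near $-1$, then $F(\widehat P)\in\Psi_c$, with microsupport in $P^{-1}(\supp F)$.

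\item[(F3)] \emph{The propagator.} Let $B\in C_0^\infty(\bbR;\Psi_c)$, the microsupports lying in a fixed compact set. Modulo a negligible function of $(t,x,y)$, the kernel of $B(t)U(t)$ is a finite sum of integrals of the form \eqref{State} with $\ell=0$. Their phases $\phi(t,x,y,\theta)$ are nondegenerate, parametrize $\{(t,-P(\y);\Phi_t\y,\y)\}'$, and have critical value $\int_0^t(\alpha(\Xi_P)-P)(\Phi_s\y)\,ds$. The principal symbol is
\[
b(t,\Phi_t\y)\,\exp\Bigl(-i\int_0^tP_{\rm sub}(\Phi_s\y)\,ds\Bigr)\,|dt\,d\y|^{1/2}
\]
times a locally constant unit section of the Maslov bundle that depends only on $P$.

\item[(F4)] \emph{Normal form.} Each point of $Z$ has a neighborhood $V$ and a canonical transformation $\kappa$ of $V$ onto an open cube in $T^*\bbR^n$, with $P=p_1\circ\kappa$. There are zeroth-order Fourier integral operators $G,G'$ with compactly supported amplitudes, quantizing extensions of $\kappa,\kappa^{-1}$, such that $G'G=I$, $GG'=I$ and $GD=D_1G$ microlocally on $V$ and $\kappa(V)$.
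\end{itemize}

\subsection{The spaces $J^{\ell,m}$ and their composition}

\begin{definition}\label{def:J}
Let $\mu=m-1/2$. The space $J^{\ell,m}$ consists of the operators
\begin{equation}\label{Series}
A=\h^{-\ell-1/2}\sum_{\nu=1}^\infty B_\nu\,f_\nu(D),
\end{equation}
where $B_\nu\in\Psi^k$ and $f_\nu\in S^\mu_T$ for some $k,T$ independent of $\nu$, and $\sum_\nu|B_\nu|_j|f_\nu|_j<\infty$ for every $j$. We call such a series \emph{admissible}.
\end{definition}

By \eqref{Tempered}, the series converges absolutely as an operator $H^s\to H^{s-k}$, with norm polynomial in $1/\h$. Since $\ell$ only records a power of $\h$, we take $\ell=-1/2$ in proofs, so that $\ell+m=\mu$. The next lemma lets us treat one term at a time.

\begin{lemma}\label{Termwise}
Let $\mathcal E$ be $\Psi^k$, or $I^\ell$, or the space of negligible families, or the space of numerical sequences that are $O(r(\h))$ for a given $r>0$. Let $L$ be a multilinear map from a product of Fr\'echet spaces into $\mathcal E$ which, for each fixed $\h$, is separately continuous with values in distributions (or numbers). Then $L$ is continuous. In particular, for bilinear $L$ and an admissible series, $\sum L(B_\nu,f_\nu)$ converges in $\mathcal E$, and its principal symbol can be computed term by term.
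\end{lemma}

\begin{proof}
Each $\mathcal E$ is a Fr\'echet space on which evaluation at a fixed $\h$ is continuous. (For $I^\ell$, fix finitely many phases and take the quotient topology from the amplitudes and the negligible remainder.) So $L$ is separately continuous by the closed graph theorem, and jointly continuous by the Banach--Steinhaus theorem.
\end{proof}

The operator $D_Z=-i\,\Xi_P$ acts on each leaf $\pi^{-1}(s)\cong\bbR/2\pi\bbZ$, with spectrum $\bbZ$. To the series \eqref{Series} we attach
\begin{equation}\label{SymbolDef}
\sigma_0=\sum_\nu b_\nu\,f_\nu^\pr(P)\quad\text{on }T^*M\setminus Z,
\qquad\qquad
\sigma_1=\sum_\nu b_\nu|_Z\,f_\nu(D_Z).
\end{equation}
Thus $\sigma_1$ is a smooth family of classical pseudodifferential operators of order $\mu$ on the leaves, with full symbol $\sum b_\nu(\x)f_\nu(\sigma)$. Since $e^{-itD_Z}u=u\circ\Phi_{-t}$, its leafwise kernel is
\begin{equation}\label{Kernel}
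K(\Phi_t\y,\y)=\sum_\nu b_\nu(\Phi_t\y)\sum_{j\in\bbZ}\check f_\nu(t+2\pi j),
\end{equation}
a distribution on $\F$ conormal to $\Sigma$. We will see that $\sigma_0$ and $\sigma_1$ depend only on $A$.

\begin{lemma}\label{Commute}
Let $C\in\Psi^k$ and $T>0$. There are $C_\lambda\in\Psi^k$, $\lambda\in\frac{\pi}{T+1}\bbZ$, such that for all $f\in S^\mu_T$
\[
f(D)\,C=\sum_\lambda C_\lambda\,f(D+\lambda),\qquad
f(D_Z)\,c=\sum_\lambda c_\lambda\,f(D_Z+\lambda),\qquad c=\sum_\lambda c_\lambda .
\]
For all $j$ and $q$ there is $j'$ such that $|C_\lambda|_j\lesssim\langle\lambda\rangle^{-q}|C|_{j'}$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_0^\infty(-T-1,T+1)$ equal to one near $[-T,T]$, and expand
\[
\chi(t)\,C^t=\sum_\lambda e^{-i\lambda t}C_\lambda,\qquad |t|\le T+1 .
\]
By (F1) the left side extends to a smooth periodic function with values in $\Psi^k$, which gives the bound on $C_\lambda$. Therefore
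\[
f(D)\,C=\int\check f(t)\,C^t\,U(t)\,dt=\sum_\lambda C_\lambda\int\check f(t)\,e^{-it(D+\lambda)}\,dt=\sum_\lambda C_\lambda\,f(D+\lambda).
\]
On principal symbols the expansion reads $c\circ\Phi_{-t}=\sum e^{-i\lambda t}c_\lambda$ near $[-T,T]$. As $e^{-itD_Z}c\,e^{itD_Z}=c\circ\Phi_{-t}$, the same computation proves the second identity. The third is the case $t=0$.
\end{proof}

\begin{proposition}\label{Compose}
Part (3) of Theorem \ref{Main} holds, and $J^{\ell,m}$ is closed under adjoints. Products and adjoints are represented by admissible series whose symbols \eqref{SymbolDef} are the corresponding products and adjoints.
\end{proposition}

\begin{proof}
By Lemma \ref{Commute},
\[
Bf(D)\cdot Cg(D)=\sum_\lambda BC_\lambda\,\bigl(f(\cdot+\lambda)\,g\bigr)(D).
\]
By that lemma and Lemma \ref{Symbols}(a), for each $j$ there is $j'$ with
\[
|BC_\lambda|_j\,|f(\cdot+\lambda)g|_j\lesssim\langle\lambda\rangle^{-2}\,|B|_{j'}|f|_{j'}\,|C|_{j'}|g|_{j'} .
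\]
So a product of admissible series is admissible. The exponents $\ell+1/2$ add, and so do the orders $m-1/2$, which is (3). The two symbols of the new series are
\[
\sum_\lambda b\,c_\lambda\,(f^\pr g^\pr)(P)=bf^\pr(P)\cdot c\,g^\pr(P),\qquad
\sum_\lambda b\,c_\lambda\,f(D_Z+\lambda)g(D_Z)=bf(D_Z)\cdot c\,g(D_Z).
\]
For adjoints, apply the three identities of Lemma \ref{Commute} to $(Bf(D))^*=\bar f(D)B^*$.
\end{proof}

\subsection{The symbol maps}
We first treat each of the two Lagrangians by itself.

\begin{lemma}\label{Diagonal}
Let $C\in\Psi^k$ with $\WF(C)\cap Z=\emptyset$. For every $f\in S^\mu$ the operator $\h^\mu Cf(D)$ belongs to $\Psi^k$ and has principal symbol $c\,f^\pr(P)$. Moreover $\h^{-\ell-m}C\in J^{\ell,m}$.
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(-1,1)$, equal to one near $0$, with support so small that $C\psi(\widehat P)\equiv0$. Then $\h^\mu Cf(D)\equiv CF_\h(\widehat P)$, where
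\[
F_\h(r)=(1-\psi(r))\,\h^\mu f(r/\h)\sim\sum_j\h^j\,(1-\psi(r))f_{(j)}(r)\quad\text{in }C^\infty(\bbR),
\]
and (F2) applies. For the last claim write $\h^{-\mu}C=B\,w_\mu(D)$ with $B=\h^{-\mu}C\,w_\mu(D)^{-1}$. Since $1/w_\mu\in S^{-\mu}$, the first claim gives $B\in\Psi^k$.
\end{proof}

\begin{lemma}\label{Flowout}
The space $I^{-1/2}$ consists exactly of the operators $\int B(t)U(t)\,dt$ with $B\in C_0^\infty(\bbR;\Psi_c)$. For a suitable choice of $P_{\rm sub}$, the principal symbol of this operator at $(\Phi_t\y,\y)$ is
\begin{equation}\label{FlowSymbol}
\sum_{j\in\bbZ}b(t+2\pi j,\Phi_t\y)\;\eta ,
\end{equation}
where $\eta$ is a fixed section of $\mathbb L$, equal to $\sqrt{2\pi}\,|dt\,d\y/dP|^{1/2}$ up to a Maslov factor of modulus one. Moreover $I^\ell\subset J^{\ell,m}$ for all $m$.
\end{lemma}

\begin{proof}
Integrate (F3) in $t$, and regard $t$ as one more phase variable. On the manifold $\{\partial_\theta\phi=0\}$, which has coordinates $(t,\y)$, we have $\partial_t\phi=-P(\y)$. Since $dP\ne0$ on $Z$, the phase is nondegenerate in $(t,\theta)$ and parametrizes $\F'$, with the required critical value. Raising $d$ by one in \eqref{State} leaves a factor $(2\pi\h)^{1/2}$, and the density on the critical set is divided by $|dP|$. So the operator lies in $I^{-1/2}$, and the point $(t,\y)\in\bbR\times Z$ contributes $b(t,\Phi_t\y)\,\eta(t,\y)$ to its symbol, where
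\[
\eta(t,\y)=\sqrt{2\pi}\,\exp\Bigl(-i\int_0^tP_{\rm sub}(\Phi_s\y)\,ds\Bigr)\,|dt\,d\y/dP|^{1/2}\otimes\mathfrak m(t,\y).
\]
Here $\mathfrak m$ is a locally constant unit section of the Maslov bundle pulled back to $\bbR\times Z$, and it depends only on $P$. Hence $\mathfrak m(t+2\pi,\y)=e^{2\pi i\delta(\y)}\mathfrak m(t,\y)$, with $\delta$ real and locally constant on $Z$. \emph{We choose $P_{\rm sub}=\delta$ on $Z$.} Then $\eta$ is $2\pi$-periodic in $t$, and \eqref{FlowSymbol} follows.

Conversely, fix $\chi\in C_0^\infty(\bbR)$ with $\sum_j\chi(t+2\pi j)=1$. A given symbol $u\,\eta$ is attained by letting $b(t,\x)$ extend $\chi(t)\,u(\x,\Phi_{-t}\x)$ from $Z$, with support in a fixed compact set. By iteration and Borel's lemma, every element of $I^{-1/2}$ has the stated form up to a negligible operator $R$. That remainder is obtained from $B(t)=\chi(t)RU(-t)/2\pi$.

Finally, take $\check g\in C_0^\infty(\bbR)$ equal to one on the support of $B$. Expand $B(t)=\sum e^{-i\lambda t}B_\lambda$ on an interval containing $\supp\check g$. Then $\int B(t)U(t)\,dt=\sum B_\lambda\,g(D+\lambda)$, and this series is admissible for every $\mu$.
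\end{proof}

\begin{proposition}\label{Microlocal}
The kernel of the operator \eqref{Series} has frequency set in $\Delta'\cup\F'$. On $\Delta'\setminus\Sigma'$ it is a Lagrangian state of order $\ell+m$ with principal symbol $\sigma_0\,|d\x|^{1/2}$. On $\F'\setminus\Sigma'$ it is a Lagrangian state of order $\ell$ with principal symbol $K\eta$, where $K$ is the kernel \eqref{Kernel} of $\sigma_1$.
\end{proposition}

\begin{proof}
Let $(\x,\y)\notin\Sigma$. If $\x\notin Z$, take $C\in\Psi_c$ microlocally equal to $I$ near $\x$, with $\WF(C)\cap Z=\emptyset$. By Lemmas \ref{Diagonal} and \ref{Termwise}, $\h^\mu CA$ belongs to $\Psi$ and has principal symbol $c\,\sigma_0$.

Otherwise $\x\ne\y$. Take $C,\widetilde C\in\Psi_c$ microlocally equal to $I$ near $\x,\y$ respectively, and $\epsilon>0$, such that $\WF(C)\cap\Phi_t\WF(\widetilde C)=\emptyset$ for $|t|\le2\epsilon$. By (F1), $CB\widetilde C^{\,t}$ is negligible for these $t$, together with its $t$-derivatives. Splitting $f=f^\epsilon+g$, we get
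\[
C\,Bf(D)\,\widetilde C=\int\check f(t)\,CB\widetilde C^{\,t}\,U(t)\,dt\equiv\int\check g(t)\,CB\widetilde C^{\,t}\,U(t)\,dt .
\]
Now $\check g\in C_0^\infty$, and $\check g=\check f$ for $|t|>\epsilon$. By Lemmas \ref{Flowout} and \ref{Termwise}, $CA\widetilde C$ belongs to $I^{-1/2}$ and has principal symbol $(c\otimes\tilde c)K\eta$. These two cases describe the kernel near every point outside $\Sigma'$.
\end{proof}

\subsection{Symbolic calculus}
As in \cite{HU}, we identify the symbol $K\eta$ on the flow-out with the family of operators $\sigma_1$.

\begin{theorem}\label{Calculus}
For $A\in J^{\ell,m}$, the function $\sigma_0(A)$ and the family $\sigma_1(A)$ of classical pseudodifferential operators of order $\mu=m-1/2$ given by \eqref{SymbolDef} do not depend on the series representing $A$. They satisfy
\begin{align*}
\sigma_0(A\widetilde A)&=\sigma_0(A)\,\sigma_0(\widetilde A), & \sigma_0(A^*)&=\overline{\sigma_0(A)},\\
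\sigma_1(A\widetilde A)&=\sigma_1(A)\circ\sigma_1(\widetilde A), & \sigma_1(A^*)&=\sigma_1(A)^* .
\end{align*}
If $\x\in Z$ and $\tau$ is the covector on the leaf dual to $\Xi_P(\x)$, the principal symbol of $\sigma_1(A)$ obeys the compatibility condition
\begin{equation}\label{Compatible}
\sigma\bigl(\sigma_1(A)\bigr)(\x,\pm\tau)=\lim_{\y\to\x,\ \pm P(\y)>0}\ \frac{\sigma_0(A)(\y)}{|P(\y)|^{\mu}} .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that an admissible series has sum zero. By Proposition \ref{Microlocal}, $\sigma_0=0$ and the kernel of $\sigma_1$ vanishes off $\Sigma$. Replace each $f_\nu$ by $f_\nu g$, where $\check g\in C_0^\infty$. The new series also has sum zero, so the kernel of $\sigma_1\,g(D_Z)$ vanishes off $\Sigma$. This kernel is smooth, so it is zero. Since $g$ can be chosen nonzero at any given integer, $\sigma_1$ annihilates every Fourier mode on every leaf. Thus $\sigma_1=0$, and both symbols are well defined.

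The rules for products and adjoints are now those of Proposition \ref{Compose}. Both sides of \eqref{Compatible} equal $\sum_\nu b_\nu(\x)f_\nu^\pr(\pm1)$.
\end{proof}

\subsection{Reduction to the model case}\label{sec:Reduction}
Let $V,\kappa,G,G'$ be as in (F4). If $B\in\Psi_c$ and $\WF(B)\subset V$, then $GBG'\equiv\Op(\tilde b)$, where $\tilde b=b\circ\kappa^{-1}+O(\h)$ is compactly supported in $\kappa(V)$.

\begin{lemma}\label{Local}
If $\Phi_t\WF(B)\subset V$ for $|t|\le2\epsilon$, then for $f\in S^\mu_\epsilon$
\[
Bf(D)\equiv BG'f(D_1)G\equiv G'\Op\bigl(\tilde b\,f(p_1/\h)\bigr)G .
\]
\end{lemma}

\begin{proof}
For $|t|\le2\epsilon$, the operator $BG'e^{-itD_1}$ is microlocalized on the right in $\kappa(\Phi_{-t}\WF(B))\subset\kappa(V)$. Hence
\[
\partial_t\bigl(BG'e^{-itD_1}G\,U(-t)\bigr)=-i\,BG'e^{-itD_1}(D_1G-GD)\,U(-t)\equiv0 .
\]
So $BG'e^{-itD_1}G\equiv BU(t)$ for these $t$, together with all $t$-derivatives. Pair this with $\check f$, and use $BG'\equiv G'\Op(\tilde b)$.
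\end{proof}

Cover $Z$ by finitely many such sets $V_i$, $i\ge1$. Fix a partition $I=E_0+\sum_{i\ge1}E_i$ and $\epsilon>0$ such that $\WF(E_0)\cap Z=\emptyset$, while for $i\ge1$ we have $E_i\in\Psi_c$ and $\Phi_t\WF(E_i)\subset V_i$ for $|t|\le2\epsilon$.

\begin{proposition}\label{Exact}
The range of $\sigma_0$ on $J^{\ell,m}$ consists of the functions equal to $|P|^\mu b_\pm$ on $\{\pm P>0\}$, where $b_\pm$ are arbitrary symbols on $T^*M$. Its kernel is $J^{\ell-1,m}+J^{\ell,m-1}$.
\end{proposition}

\begin{proof}
Both summands lie in the kernel, by \eqref{SymbolDef}. Fix $f_\pm\in S^\mu_\epsilon$ whose full expansion is $|\sigma|^\mu$ at $\pm\infty$ and $0$ at $\mp\infty$. Modulo $J^{\ell,m-1}$, the series \eqref{Series} equals $B_+f_+(D)+B_-f_-(D)$ with $B_\pm=\sum f_\nu^\pr(\pm1)B_\nu$. This gives the range.

If $\sigma_0(A)=0$, then $b_+=0$ on $\{P\ge0\}$, so $E_0B_+f_+(D)\in J^{\ell-1,m}$ by Lemma \ref{Diagonal}. For $i\ge1$, change $E_iB_+$ by an element of $\h\Psi$ so that its symbol $\tilde b$ is independent of $\h$. Then $\tilde b$ is supported in $\{p_1\le0\}$. On that set $\tilde b=O(|p_1|^q)$ and $f_+(p_1/\h)=O(\h^q|p_1|^{-q})$ for all $q$, and similarly for derivatives. By Lemma \ref{Local} the modified term is negligible. The same argument applies to $B_-$.
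\end{proof}

Parts (1)--(3) of Theorem \ref{Main} are now proved. The next statement is the definition of \cite[\S3.1]{HU}, with the charts $\kappa\times\kappa$ and the Fourier integral operators $u\mapsto G'uG$.

\begin{proposition}\label{Same}
$J^{\ell,m}$ is the space of finite sums of operators of the following three kinds:
\begin{itemize}
\item[(i)] $\h^{-\ell-m}C$, with $C\in\Psi$ and $\WF(C)\cap Z=\emptyset$;
\item[(ii)] elements of $I^\ell$;
\item[(iii)] $G'uG$, microlocalized in a compact subset of $V\times V$, with $u$ in the model class.
\end{itemize}
\end{proposition}

\begin{proof}
Kinds (i) and (ii) belong to $J^{\ell,m}$ by Lemmas \ref{Diagonal} and \ref{Flowout}. In (iii) we have $G'uG\equiv EG'uGE$ for some $E\in\Psi_c$ with $\WF(E)\subset V$. The terms $F_1,F_2$ of $u$ give operators of kinds (i) and (ii). The part of the amplitude in \eqref{OscInt} supported away from $s=0$ also gives kind (ii), since its integral in $\sigma$ is smooth and the phase $(x-y)p-sp_1$ parametrizes the model flow-out. We may therefore assume that $a$ is supported as close to $s=0$ as we like. Lemmas \ref{Separation}, \ref{Local} and \ref{Termwise} then give
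\[
EG'vGE\equiv\sum_\nu B_\nu\,f_\nu(D)\,C_\nu,\qquad B_\nu=EG'\Op(b_\nu)G,\quad C_\nu=G'c_\nu GE,
\]
which belongs to $J^{-1/2,m}$ by Lemma \ref{Commute}.

Conversely, let $A$ be as in \eqref{Series}. Then $E_0A$ is of kind (i). For $i\ge1$ split $f_\nu=f_\nu^\epsilon+g_\nu$. By Lemmas \ref{Flowout} and \ref{Termwise}, $\sum E_iB_\nu g_\nu(D)$ is of kind (ii). By Lemmas \ref{Local} and \ref{Termwise} and by \eqref{Product}, $\sum E_iB_\nu f_\nu^\epsilon(D)\equiv G_i'vG_i$, where $v$ has amplitude
\[
a=\frac1{2\pi}\,\chi(s)\,c(y)\sum_\nu\tilde b_\nu(x,p,\h)\,f_\nu^\epsilon(\sigma).
\]
Here $\tilde b_\nu$ is the symbol of $G_iE_iB_\nu G_i'$, and $\chi,c$ are cutoffs equal to one on large balls. This term is of kind (iii), by the choice of $\epsilon$.
\end{proof}

\section{Asymptotics of the trace}\label{sec:Trace}

We say that $A$ has \emph{microsupport in $X_c$} if $EA\equiv A$ for every $E\in\Psi_c$ microlocally equal to $I$ near $X_c$. Part (4) of Theorem \ref{Main} is a special case of the following.

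\begin{theorem}\label{Trace}
Let $m>-1/2$, and let $A\in J^{\ell,m}$ have microsupport in $X_c$. Then $A$ is smoothing and, as $\h\to0$,
\[
\h^{\ell+m}(2\pi\h)^n\tr A=\int_{X_c}\sigma_0(A)\,\frac{\omega^n}{n!}+O(r),\qquad
r=\begin{cases}\h,& m>1/2,\\ \h\log(1/\h),& m=1/2,\\ \h^{m+1/2},& m<1/2.\end{cases}
\]
\end{theorem}

\begin{proof}
The relations $A\equiv EA$ show that $A$ is smoothing and that $\sigma_0(A)$ vanishes outside $X_c$. By Lemma \ref{Termwise}, applied to the terms of $EA$, it suffices to prove that
\begin{equation}\label{OneTerm}
\h^\mu(2\pi\h)^n\tr Bf(D)=\int_{T^*M}b\,f^\pr(P)\,\frac{\omega^n}{n!}+O(r),\qquad B\in\Psi_c,\quad f\in S^\mu .
\end{equation}
By Lemma \ref{Symbols}(b) there are two cases.

Suppose first that $f\in S^\mu_\epsilon$. Apply Lemma \ref{Diagonal} to $E_0B$, and Lemma \ref{Local} and the cyclicity of the trace to the other $E_iB$. For any real $\mu$ this gives
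\begin{equation}\label{TraceModel}
\h^\mu(2\pi\h)^n\tr Bf(D)=\int e_0b\,f^\pr(P)\,\frac{\omega^n}{n!}+\sum_{i\ge1}\int\tilde b_i(x,p,\h)\,\h^\mu f(p_1/\h)\,dx\,dp+O(\h),
\end{equation}
where $\tilde b_i=(e_ib)\circ\kappa_i^{-1}+O(\h)$ is supported in a ball of fixed radius $R$. For $\mu>-1$ the function $f-f^\pr$ is locally integrable and is $O(|\sigma|^{\mu-1})$ at infinity. Hence
\[
\int_{-R}^{R}\bigl|\h^\mu f(p_1/\h)-f^\pr(p_1)\bigr|\,dp_1=\h^{1+\mu}\int_{-R/\h}^{R/\h}|f-f^\pr|\,d\sigma=O(r).
\]
Since the $\kappa_i$ preserve volume, \eqref{OneTerm} follows.

Suppose now that $f$ is a Schwartz function. As $\h^{1+\mu}=O(r)$, we need only show that $\tr Bf(D)=O(\h^{1-n})$. The function $w=w_{-2}$ is integrable, so \eqref{TraceModel} with $\mu=-2$ gives the Hilbert--Schmidt bound
\[
\norm{B\,w(D)^{1/2}}_{\rm HS}^2=\tr B^*B\,w(D)=O(\h^{1-n})\qquad\text{for every }B\in\Psi_c .
\]
Choose $C\in\Psi_c$ with $C^*B\equiv B$. Then $\tr Bf(D)=\tr Bf(D)C^*+O(\h^\infty)$, and
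\[
|\tr Bf(D)C^*|\le\sup|f/w|\;\norm{B\,w(D)^{1/2}}_{\rm HS}\,\norm{C\,w(D)^{1/2}}_{\rm HS}=O(\h^{1-n}).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{Main}.

\section{Projectors and cut observables}\label{sec:Projector}

We write down an operator with the correct symbols, and then apply the usual formula for correcting an approximate idempotent (see, for instance, \cite{Fe}).

\begin{proof}[Proof of Theorem \ref{Main2}]
Take a real, even $\chi\in C_0^\infty(-2\pi,2\pi)$ with $\sum_j\chi(t+2\pi j)=1$, and define $\rho$ by $\check\rho=\chi/2\pi$. Then $\rho(k)=\delta_{k0}$ for $k\in\bbZ$, and $\sum_{k\in\bbZ}\rho(\sigma-k)=1$ by Poisson summation. Hence
\[
f(\sigma)=\sum_{k\ge0}\rho(\sigma-k)
\]
is a real element of $S^0_{2\pi}$. It agrees with $1_{[0,\infty)}$ on $\bbZ$, and to infinite order at $\pm\infty$. The self-adjoint operator $\Pi_0=f(D)\in J^{-1/2,1/2}$ therefore has the two required symbols. Since $f(-N)=0$, \eqref{Tempered} shows that $\Pi_0\equiv E\Pi_0$ for some $E\in\Psi_c$. In the proof of Lemma \ref{Diagonal} we now have $F_\h=(1-\psi)1_{[0,\infty)}+O(\h^\infty)$, so by (F2) the operator $\Pi_0$ has microsupport in $X_c$.

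Put $R=\Pi_0^2-\Pi_0\equiv E\,g(D)$, where $g=f^2-f$. Then $\check g\in C_0^\infty$, and $\sum_j\check g(t+2\pi j)=0$ because $g$ vanishes on $\bbZ$. By Lemma \ref{Flowout}, $R\in\h I^{-1/2}$. The same lemma shows that each element of $I^{-1/2}$ is bounded on $L^2$ uniformly in $\h$. With (F1) it also shows that $I^{-1/2}$ is an algebra, since $B(t)U(t)\,C(s)U(s)=B(t)\,C(s)^t\,U(t+s)$. Thus $\norm R=O(\h)$ and $R^j\in\h^jI^{-1/2}$.

For small $\h$ define
\[
W=(1+4R)^{-1/2}-1=\sum_{j\ge1}\binom{-1/2}{j}(4R)^j,\qquad \Pi=\Pi_0+\bigl(\Pi_0-\tfrac12\bigr)W .
\]
For the finitely many remaining $\h$ put $W=\Pi=0$. Since $(2\Pi_0-1)^2=1+4R$, the operator $2\Pi-1=(2\Pi_0-1)(1+4R)^{-1/2}$ is a self-adjoint involution. So $\Pi$ is an orthogonal projector.

The terms of $W$ with $j\ge q+2$ add up to $R\,O_{L^2}(\h^q)\,R$, which is $O(\h^{q-2s})$ from $H^{-s}$ to $H^s$. Hence $W$ differs negligibly from an asymptotic sum of its series, and $W\in\h I^{-1/2}$. By Proposition \ref{Compose}, $\Pi-\Pi_0\in\h J^{-1/2,1/2}$, so $\Pi$ has the same symbols as $\Pi_0$. It has microsupport in $X_c$ because $\Pi_0$ and $W$ do.
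\end{proof}

\begin{proof}[Proof of Corollary \ref{Szego}]
Taking $f=1$ in Definition \ref{def:J} shows that $\widehat Q\in J^{-1/2,1/2}$, with $\sigma_0(\widehat Q)=Q$. Therefore $\Pi(\Pi\widehat Q\Pi)^k$ lies in this algebra, has microsupport in $X_c$, and has $\sigma_0=Q^k$ there. Apply Theorem \ref{Trace}.
\end{proof}

\end{document}
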